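\documentclass[12pt,reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\esc}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted paraproducts with opposite scales]{Unboundedness of twisted paraproducts with opposite scales and applications to the curved triangular Hilbert transform}
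\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B15, 42B20; Secondary 60G42}
\keywords{Triangular Hilbert transform, Twisted paraproducts, Singular integrals along curves, Forward and backward martingales}

\begin{abstract}
We prove that twisted paraproducts are unbounded when the scales in the two variables run in opposite directions. As an application, we show that the triangular Hilbert transform along the hyperbola, or along any negative power, satisfies no Lebesgue space estimate of H\"older type. In the Banach range the same holds for every measurable curve $(t,\gamma(t))$ with $|\gamma(t)|\to\infty$ as $t\to0$. The source of this failure is a sharp logarithmic lower bound for the paraproduct of a forward and a backward martingale.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the triangular Hilbert transform along a curve,
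\begin{equation}\label{intro:H}
H_\gamma(f,g)(x,y):=\mathrm{p.v.}\int_\R f(x+t,y)\,g(x,y+\gamma(t))\frac{\dd t}{t},
\end{equation}
together with the twisted paraproduct
\begin{equation}\label{intro:P}
\mathcal P_\beta(f,g):=\int_0^\infty \big(Q^{(1)}_tf\big)\big(P^{(2)}_{t^\beta}g\big)\frac{\dd t}{t},
\end{equation}
which models its low frequency part when $\gamma(t)=|t|^\beta$. Here $Q_t^{(1)}$ is a band-pass filter in $x$ and $P_t^{(2)}$ is a low-pass filter in $y$. The question is whether these operators map $L^p\times L^q$ into $L^r$ for some exponents with $1/p+1/q=1/r$.

The operator $\mathcal P_1$ arose in the work of C.~Demeter and C.~Thiele \cite{DT}. Its boundedness for $1<p,q<\infty$ and $r<2$ is due to V.~Kova\v c \cite{K}, together with the fibre-wise decomposition of F.~Bernicot \cite{Ber}. Variants with other dilations were studied by V.~Kova\v c and K.~A.~\v Skreb \cite{KS}. M.~Christ, P.~Durcik and J.~Roos \cite{CDR} treated positive rational $\beta$, and used this to bound \eqref{intro:H} for $\gamma(t)=t^2$ and $1\le r<2$. They also observed that their method covers the other positive powers $\beta\neq1$. Further results on curves are due to A.~Gaitan and V.~Lie \cite{GL} and to M.~Hsu and F.~Y.-H.~Lin \cite{HL}. The flat case $\gamma(t)=t$, with $p=q=3$, is treated in the recent preprint \cite{OAI}.

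The problem of determining the behaviour of \eqref{intro:H} for general $\gamma$ was formulated by C.~Benea, F.~Bernicot, V.~Lie and M.~Vitturi \cite{BBLV}, by analogy with the one dimensional bilinear Hilbert transform along curves. For the latter operator, V.~Lie \cite{Lie} proved boundedness on a class of non-flat curves which contains Laurent polynomials such as $t^2+t^{-2}$. For \eqref{intro:H}, as far as we know, neither boundedness nor unboundedness had been established for such curves, or for the hyperbola $\gamma(t)=1/t$. Their distinguishing feature is that small scales in $x$ are coupled with large scales in $y$.

We settle the problem for these curves, and the answer is negative. For every $\beta<0$, the transform along $|t|^\beta$ or $\sgn(t)|t|^\beta$ is unbounded for all H\"older exponents $0<p,q,r\le\infty$. Its truncation to $\varepsilon<|t|<R$ has norm at least a constant times
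\[
\sqrt{\log\log (R/\varepsilon)}
\]
(Theorem \ref{thm:powers}). For $r\geq1$ no regularity or curvature of $\gamma$ is needed: $H_\gamma$ is unbounded as soon as $|\gamma(t)|\to\infty$ at the origin, or $\gamma$ tends to a finite limit at infinity without attaining it (Theorem \ref{thm:curves} and Corollary \ref{cor:curves}). In particular, a Laurent polynomial can give a bounded operator in this range only if it is a polynomial. The results for $r\ge1$, as well as the unboundedness of \eqref{intro:P} for $\beta<0$, follow from a necessary condition for the boundedness of an arbitrary operator of twisted type (Theorem \ref{thm:main}). It says that two iterated limits of the kernel must agree, and it resembles the classical condition of G.~Bennett \cite{Ben} for Schur multipliers.

The closest negative result that we know of is the counterexample of L.~Grafakos and N.~Kalton \cite{GK} to the bilinear Marcinkiewicz theorem, which F.~Bernicot and P.~Durcik \cite{BD} carried over to fibre-wise operators. It concerns irregular arrays of coefficients and is already present in dimension one. The array behind \eqref{intro:P} is just a triangle, which is harmless in dimension one, so a different mechanism is required. We find it in the paraproduct of a forward and a backward martingale generated by the same independent variables. This is a discrete relative of the two-sided stochastic integral of E.~Pardoux and P.~Protter \cite{PP}. We show that over $N$ steps it can exceed its natural size by a factor $\sqrt{\log N}$ (Theorem \ref{thm:system}), and that this factor is optimal. To pass to Euclidean space we use A.~P.~Calder\'on's transference method \cite{Ca} and the embedding of martingale differences at widely separated frequencies, familiar from the work of J.~Bourgain \cite{Bo}.

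The paper is organised in the following way. Section \ref{prelim} fixes the notation. In Section \ref{systems} we define the two-sided systems of martingale differences and bound their paraproducts from above. The matching lower bound is obtained in Section \ref{lower}. Section \ref{twisted} contains the main theorem on operators of twisted type. We apply it to general curves in Section \ref{curves}, and in Section \ref{powers} we deal with the quasi-Banach exponents and the truncations for negative powers.

\section{Preliminaries}\label{prelim}

We write $e(t)=e^{2\pi\ii t}$ and $\widehat\phi(\xi)=\int\phi(s)e(-s\cdot\xi)\dd s$. The symbol $\lesssim$ indicates an inequality up to a constant factor. The torus $\T^N=(\R/\Z)^N$ carries its probability measure, with integral $\E$, and $z_n=e(\theta_n)$ is its $n$-th coordinate character.

For a distribution $K$ on $\R^2$ and $f,g\in C_c^\infty(\R^2)$ we set
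\[
T_K(f,g)(x,y):=\esc{K(s,t),\,f(x+s,y)\,g(x,y+t)}.
\]
The exponents $0<p,q,r\le\infty$ will always satisfy $1/p+1/q=1/r$. We say that $T_K$ is of type $(p,q,r)$, with constant $B$, if
\[
\norm{T_K(f,g)}_r\le B\norm f_p\norm g_q\qquad\text{for all } f,g\in C_c^\infty(\R^2).
\]
If $m\in L^\infty(\R^2)$ and $\esc{K,\Phi}=\iint m\,\widehat\Phi$, we call $m$ the symbol of $T_K$. It acts on the $x$-frequency of $f$ and on the $y$-frequency of $g$.

The norm $\norm\phi_A:=\|\widehat\phi\|_1$ is dilation invariant and submultiplicative. We fix a free ultrafilter on $\N$ and denote by $\Lim$ the limit along it. This limit is linear, exists for every bounded sequence, and agrees with the ordinary limit when the latter exists.

We shall also need van der Corput's lemma \cite[Chapter VIII, \S1.2]{S}. Let $\varphi$ be real and smooth on an interval $J$, let $h$ have bounded variation there, and suppose that $|\varphi^{(d)}|\ge\Lambda$ on $J$, where either $d=2$, or $d=1$ and $\varphi'$ is monotone. Then
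\begin{equation}\label{eq:vdC}
\Big|\int_J e(\varphi(t))h(t)\dd t\Big|\lesssim\Lambda^{-1/d}\big(\norm h_\infty+\operatorname{Var}_J h\big).
\end{equation}

\section{Two-sided systems and their paraproducts}\label{systems}

Our test functions will be built from the following objects.

\begin{defn}\label{defn:system}
A \emph{two-sided system} of length $N$ is a pair of sequences $a=(a_n)_{n=1}^N$ and $b=(b_n)_{n=1}^N$ of continuous functions on $\T^N$, of modulus at most one, such that
\begin{enumerate}
\item $\overline{z_n}\,a_n$ depends only on $\theta_1,\dots,\theta_{n-1}$;
\item $\overline{z_n}\,b_n$ depends only on $\theta_{n+1},\dots,\theta_N$.
\end{enumerate}
To such a system we associate the functions
\[
F=\sum_{n}a_n,\qquad G=\sum_n b_n,\qquad \Pi=\Pi(a,b)=\sum_{i<j}a_ib_j.
\]
\end{defn}

Thus $a$ is a martingale difference sequence when read from left to right, and $b$ is one when read from right to left. The natural size of $F$ and $G$ is $\sqrt N$, and that of $\Pi$ is $N$.

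\begin{lem}\label{lem:upper}
For every two-sided system,
\[
\norm{\Pi(a,b)}_2\le N\sqrt{1+\log N}\,\max_i\norm{a_i}_2\,\max_j\norm{b_j}_2.
\]
\end{lem}

\begin{proof}
Each pair $i<j$ satisfies $i\le n<j$ for exactly $j-i$ values of $n$. Hence
\[
\Pi=\sum_{n=1}^{N-1}\ \sum_{i\le n<j}\frac{a_ib_j}{j-i}.
\]
Fix $n$. The functions $a_i$, $i\le n$, are orthogonal and depend only on $\theta_1,\dots,\theta_n$. The functions $b_j$, $j>n$, are orthogonal and depend only on the remaining variables. So the products in the inner sum are orthogonal, and $\norm{a_ib_j}_2=\norm{a_i}_2\norm{b_j}_2$. Since
\[
\sum_{i\le n<j}(j-i)^{-2}\le\sum_{d=1}^{N-1}\frac1d\le1+\log N,
\]
the triangle inequality in $n$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:moments}
If $k$ of the functions $a_n$ are unimodular and the others vanish, then $\E|F|^2=k$ and $\E|F|^4\le2k^2$. The same holds for $b$ and $G$.
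\end{lem}

\begin{proof}
Let $F_n=a_1+\dots+a_n$. If $a_n$ is unimodular then, given $\theta_1,\dots,\theta_{n-1}$, it is uniformly distributed on the unit circle. Therefore
\[
\E|F_n|^2=\E|F_{n-1}|^2+1,\qquad \E|F_n|^4=\E|F_{n-1}|^4+4\,\E|F_{n-1}|^2+1.
\]
This gives $\E|F|^2=k$ and $\E|F|^4=2k^2-k$. For $G$ one reverses the order.
\end{proof}

\section{Lower bounds for two-sided systems}\label{lower}

We now show that the logarithm in Lemma \ref{lem:upper} is really present.

\begin{prop}\label{prop:construction}
Let $M\ge1$ and $N=2^{M+1}-1$. There is a two-sided system of length $N$ with
\[
\norm\Pi_1\ge\frac{2^M\sqrt M}{384},
\]
whose members have Lipschitz constants at most $e^{CN}$, with $C$ absolute.
\end{prop}

\begin{proof}
Put $\kappa=1/(24\sqrt M)$. For $\nu=0,\dots,M$ we construct a system of length $N_\nu=2^{\nu+1}-1$, together with a unimodular function $u$ on $\T^{N_\nu}$. In each of the two sequences, $2^\nu$ members will be unimodular and the others will vanish. We shall keep track of
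\[
\rho_\nu:=2^{-\nu}\Re\E[u\,\Pi].
\]
For $\nu=0$ we take $a_1=b_1=z_1$ and $u=1$, so that $\rho_0=0$.

Suppose that the construction has been carried out for some $\nu<M$. We write $\T^{N_{\nu+1}}=\T^{N_\nu}\times\T\times\T^{N_\nu}$ and let $\zeta=z_{N_\nu+1}$ be the middle character. Single and double primes will denote the copies of the previous functions on the first and the last factor. For $1\le n\le N_\nu$ define
\begin{equation}\label{eq:glue}
\begin{aligned}
a_n&=a_n', &\qquad a_{N_\nu+1+n}&=\zeta\,\overline{u'}\,a_n'',\\
b_n&=\zeta\,\overline{u''}\,b_n', &\qquad b_{N_\nu+1+n}&=b_n'',
\end{aligned}
\end{equation}
and let $a_{N_\nu+1}=b_{N_\nu+1}=0$. The new factors in $a$ depend only on earlier variables and those in $b$ only on later ones, so this is a two-sided system. Its paraproduct is
\[
\Pi=\zeta\,\overline{u''}\,\Pi'+\zeta\,\overline{u'}\,\Pi''+F'G''.
\]
We now set
\[
Y=2^{-\nu}\,\overline\zeta\,u'u''F'G'',\qquad \Phi=\exp(-\ii\kappa\Im Y),\qquad u=\overline\zeta\,u'u''\,\Phi.
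\]
Then $|u|=1$ and
\begin{equation}\label{eq:identity}
u\,\Pi=\Phi\,\big(u'\Pi'+u''\Pi''+2^\nu Y\big).
\end{equation}
The factor $\Phi$ will produce a gain of order $\kappa$ in the last term, at a cost of order $\kappa^2$ in the first two.

Since $|Y|=2^{-\nu}|F'||G''|$, independence and Lemma \ref{lem:moments} give $\E|Y|^2=1$ and $\E|Y|^4\le4$. When all the variables except $\zeta$ are fixed, the argument of $Y$ is uniformly distributed. In particular $\E(\Im Y)^2=1/2$, $\E(\Im Y)^4\le3/2$, and $\E[\cos(\kappa\Im Y)\Re Y]=0$. Using $w\sin(\kappa w)\ge\kappa w^2-\kappa^3w^4/6$ we obtain
\begin{equation}\label{eq:gain}
\Re\E[\Phi Y]=\E\big[\Im Y\,\sin(\kappa\Im Y)\big]\ge\frac\kappa2-\frac{\kappa^3}4\ge\frac\kappa4.
\end{equation}

Let $\E_\zeta$ be the average in the middle variable. By symmetry $\E_\zeta\sin(\kappa\Im Y)=0$, whence $|\E_\zeta\Phi-1|\le\kappa^2|Y|^2/4$. Lemma \ref{lem:upper} yields $\norm{\Pi'}_2\le2^{\nu+1}\sqrt{2M}\le3\cdot2^\nu\sqrt M$. As $u'\Pi'$ does not depend on $\zeta$, it follows that
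\begin{equation}\label{eq:loss}
\big|\E[(\Phi-1)u'\Pi']\big|\le\frac{\kappa^2}4\norm Y_4^2\norm{\Pi'}_2\le\frac32\,\kappa^2\,2^\nu\sqrt M.
\end{equation}
The same bound holds for $u''\Pi''$. Inserting \eqref{eq:gain} and \eqref{eq:loss} in \eqref{eq:identity}, we find
\[
\rho_{\nu+1}\ge\rho_\nu+\frac\kappa8-\frac32\,\kappa^2\sqrt M=\rho_\nu+\frac\kappa{16}.
\]
At the last stage we therefore have $2^{-M}\norm\Pi_1\ge\rho_M\ge M\kappa/16=\sqrt M/384$.

Finally, let $\ell_\nu\ge2\pi$ be a common Lipschitz constant, in the maximum metric, for $u$ and all the $a_n,b_n$ at stage $\nu$. Since $|F'|,|G''|\le2^\nu$, the defining formulas allow us to take $\ell_{\nu+1}\le C2^\nu\ell_\nu$. Thus $\ell_M\le e^{C'M^2}\le e^{C''N}$.
\end{proof}

\begin{rem}
The opposite orientations are used in \eqref{eq:glue}, where the first half of $b$ is multiplied by a function of the later variables. This cannot be done if $b$ is also a forward martingale difference sequence. In that case $\norm\Pi_2\le N$ by orthogonality.
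\end{rem}

For the applications we need bounded martingales with finite spectra.

\begin{thm}\label{thm:system}
Let $M\ge1$ and $N=2^{M+1}-1$. There is a two-sided system of length $N$, consisting of trigonometric polynomials of degree at most $e^{CN}$ in each variable, such that
\begin{equation}\label{eq:system}
\norm F_\infty+\norm G_\infty\le C\sqrt N,\qquad\norm\Pi_r\ge c_r\,N\sqrt{\log N}\quad\text{for all }0<r\le\infty.
\end{equation}
Here $C$ is absolute and $c_r>0$ depends only on $r$.
\end{thm}

\begin{proof}
The system of Proposition \ref{prop:construction} satisfies $\norm\Pi_1\ge c_0N\sqrt{1+\log N}$ for an absolute constant $0<c_0<1$. We first stop the two martingales. Let $\Lambda=4\sqrt N/c_0$, $F_0=0$, $F_k=a_1+\dots+a_k$, and
\[
\omega_n=\min\Big\{1,\Big(2-\Lambda^{-1}\max_{k<n}|F_k|\Big)_+\Big\},\qquad\widetilde a_n=\omega_na_n.
\]
The sequence $\omega_n$ decreases, and $\omega_n>0$ implies $|F_n|\le2\Lambda+1$. With the convention $\omega_{N+1}=0$, summation by parts gives
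\[
\Big|\sum_n\widetilde a_n\Big|=\Big|\sum_n(\omega_n-\omega_{n+1})F_n\Big|\le2\Lambda+1.
\]
By Doob's inequality, the set where $\max_k|F_k|>\Lambda$ has measure at most $N/\Lambda^2$. Hence $\norm{a_n-\widetilde a_n}_2\le c_0/4$. We define $\widetilde b$ in the same way, in the reverse order. Applying Lemma \ref{lem:upper} to the systems $(a-\widetilde a,b)$ and $(\widetilde a,b-\widetilde b)$, we get
\[
\|\Pi(\widetilde a,\widetilde b)\|_1\ge\tfrac12c_0N\sqrt{1+\log N}.
\]
The new functions still have Lipschitz constants at most $e^{CN}$, with a larger $C$.

Next we replace $\overline{z_n}\,\widetilde a_n$ and $\overline{z_n}\,\widetilde b_n$ by their product Fej\'er means of order $D$. This preserves the conditions of Definition \ref{defn:system}. It changes each function uniformly by $O(Ne^{CN}D^{-1}\log D)$, which is at most $c_0/(4N)$ for a suitable $D\le e^{C'N}$. Then $F$ and $G$ change by at most $1$, and $\Pi$ by at most $c_0N/4$. This proves \eqref{eq:system} for $r\ge1$.

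For $r<1$ we use $\norm\Pi_1\le\norm\Pi_r^\vartheta\norm\Pi_2^{1-\vartheta}$, where $1=\vartheta/r+(1-\vartheta)/2$, together with Lemma \ref{lem:upper}.
\end{proof}

We record two properties of the spectra of this system. If $k\in\Z^N$ lies in the spectrum of $a_i$ and $l\in\Z^N$ in that of $b_j$, then
\begin{equation}\label{eq:spectra}
k_i=1,\quad k_n=0\ \text{ for }n>i,\qquad\qquad l_j=1,\quad l_n=0\ \text{ for }n<j.
\end{equation}
In particular the $a_i$ have pairwise disjoint spectra, and so do the $b_j$. Moreover, counting the Fourier coefficients gives
\begin{equation}\label{eq:wiener}
\sum_k|\widehat F(k)|+\sum_l|\widehat G(l)|\le e^{CN^2}.
\end{equation}

\section{Unboundedness of twisted paraproducts}\label{twisted}

Our main result on operators of twisted type is the following.

\begin{thm}\label{thm:main}
Let $T_K$ be of type $(p,q,r)$ with $r\ge1$. Let $(\delta_i)$ and $(\varrho_j)$ be positive sequences, one tending to $0$ and the other to $\infty$. For $\phi,\psi\in C_c^\infty(\R)$ put
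\[
A_{ij}=\esc{K(s,t),\,\phi(s/\delta_i)\,\psi(t/\varrho_j)}.
\]
Then the matrix $(A_{ij})$ is bounded, and
\begin{equation}\label{eq:limits}
\Lim_i\Lim_jA_{ij}=\Lim_j\Lim_iA_{ij}.
\end{equation}
\end{thm}

We postpone the proof and first draw two consequences.

\begin{cor}\label{cor:symbol}
Let $T_K$ have a bounded symbol $m$ and be of type $(p,q,r)$ with $r\ge1$. Then
\[
\lim_{\xi\to+\infty}\ \lim_{\eta\to0^+}m(\xi,\eta)=\lim_{\eta\to0^+}\ \lim_{\xi\to+\infty}m(\xi,\eta),
\]
provided that both iterated limits exist.
\end{cor}

\begin{proof}
With $\delta_i=1/i$ and $\varrho_j=j$ we have
\[
A_{ij}=\iint m(i\xi,\eta/j)\,\widehat\phi(\xi)\,\widehat\psi(\eta)\dd\xi\dd\eta.
\]
Both sides of \eqref{eq:limits} are bounded bilinear forms of $(\widehat\phi,\widehat\psi)\in L^1\times L^1$. By density, \eqref{eq:limits} remains true when $\widehat\phi$ and $\widehat\psi$ are replaced by the indicator function of $[1,2]$. The claim follows by dominated convergence.
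\end{proof}

\begin{cor}\label{cor:paraproduct}
Let $P_t=\Theta(tD)$ and $Q_t=\Psi(tD)$, where $\Theta,\Psi\in C_c^\infty(\R)$, $\Psi$ vanishes near the origin, and $c:=\Theta(0)\int_0^\infty\Psi(t)\dd t/t\neq0$. If $\beta<0$, then the paraproduct \eqref{intro:P} is not of type $(p,q,r)$ for any $r\ge1$.
\end{cor}

\begin{proof}
The symbol is bounded, and for $\xi>0$ it equals
\[
\int_0^\infty\Psi(t)\,\Theta\big(t^\beta\xi^{|\beta|}\eta\big)\frac{\dd t}t.
\]
The two iterated limits in Corollary \ref{cor:symbol} are therefore $c$ and $0$.
\end{proof}

For the proof of Theorem \ref{thm:main} we need two transference lemmas. The first one is valid for all exponents and will be used again in Section \ref{powers}. We fix an even function $\chi\in C_c^\infty(\R)$, non-increasing on $[0,\infty)$, equal to one on $[-2,2]$ and supported in $[-3,3]$.

\begin{lem}\label{lem:transfer}
Let $T_K$ be of type $(p,q,r)$ with constant $B$. Let $F,G$ be trigonometric polynomials on $\T^N$, let $\lambda,\mu\in\R^N$ and $L>0$. For $|x|,|y|\le L$ define
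\begin{align*}
c_{x,y}(\xi,\eta)&=\esc{K(s,t),\,e(s\xi+t\eta)\,\chi\Big(\frac{x+s}L\Big)\chi\Big(\frac{y+t}L\Big)},\\
S_{x,y}(\theta)&=\sum_{k,l}\widehat F(k)\,\widehat G(l)\,c_{x,y}(k\cdot\lambda,\,l\cdot\mu)\,e\big((k+l)\cdot\theta\big).
\end{align*}
Then, with respect to the normalised measure on $[-L,L]^2\times\T^N$,
\[
\norm S_r\le9^{1/r}B\norm F_\infty\norm G_\infty.
\]
\end{lem}

\begin{proof}
For fixed $\theta$, let $f(x,y)=F(\theta+x\lambda+y\mu)\chi(x/L)\chi(y/L)$, and define $g$ from $G$ in the same way. Then
\[
\norm f_p\norm g_q\le(36L^2)^{1/r}\norm F_\infty\norm G_\infty,
\]
and $T_K(f,g)(x,y)=S_{x,y}(\theta+x\lambda+y\mu)$ for $|x|,|y|\le L$. It remains to take the $L^r$ norm in $\theta$ and to use the translation invariance of the measure on $\T^N$.
\end{proof}

\begin{lem}\label{lem:average}
Suppose in addition that $r\ge1$ and $\widehat F(0)=\widehat G(0)=0$. Then, for all $W,V\in C_c^\infty(\R^N)$,
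\begin{multline}\label{eq:average}
\Big\|\sum_{k,l}\widehat F(k)\,\widehat G(l)\esc{K(s,t),W(sk)V(tl)}e\big((k+l)\cdot\theta\big)\Big\|_{L^1(\T^N)}\\
\le9B\norm W_A\norm V_A\norm F_\infty\norm G_\infty.
\end{multline}
In particular, for $\phi,\psi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:apriori}
|\esc{K,\phi\otimes\psi}|\le9B\norm\phi_A\norm\psi_A.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:transfer} gives $\norm S_1\le9B\norm F_\infty\norm G_\infty$ for every $(\lambda,\mu)$. We multiply $S$ by $\widehat W(\lambda)\widehat V(\mu)$, integrate in $(\lambda,\mu)$ and use Minkowski's inequality. The integral may be taken inside the distribution, since the weight decays rapidly. The coefficient $c_{x,y}(k\cdot\lambda,l\cdot\mu)$ then becomes
\[
\esc{K(s,t),\,W(sk)V(tl)\,\chi\Big(\frac{x+s}L\Big)\chi\Big(\frac{y+t}L\Big)}.
\]
Only finitely many $k,l$ occur, and they are non-zero. So for large $L$ the functions $W(sk)V(tl)$ are supported in $[-L,L]^2$, where the two cut-offs equal one. This proves \eqref{eq:average}. Taking $N=1$ and $F=G=z_1$ gives \eqref{eq:apriori}.
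\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}

The boundedness of $(A_{ij})$ follows from \eqref{eq:apriori}. Interchanging the two variables and the two functions if necessary, we may assume that $\delta_i\to0$ and $\varrho_j\to\infty$. Denote the left and right hand sides of \eqref{eq:limits} by $A^+$ and $A^-$.

\subsubsection*{Reduction to positive definite functions}
By \eqref{eq:apriori}, $A^+-A^-$ is a bilinear form in $(\phi,\psi)$ which is continuous for $\norm\cdot_A$. Every $\phi\in C_c^\infty$ is a limit in this norm of convolutions $\phi*h$ with $h\in C_c^\infty$. By polarisation, each such convolution is a linear combination of test functions with non-negative Fourier transforms. We may thus assume that $\widehat\phi$ and $\widehat\psi$ are probability densities. Then $\phi(0)=\psi(0)=1$, and for real $\tau$
\begin{equation}\label{eq:perturb}
\norm{\phi\,\phi(\tau\,\cdot)-\phi}_A\le\int\big\|\widehat\phi(\cdot-\tau\xi)-\widehat\phi\big\|_1\,\widehat\phi(\xi)\dd\xi\le C_\phi|\tau|.
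\end{equation}
The same is true of $\psi$.

\subsubsection*{Choice of the scales}
Fix $N=2^{M+1}-1$ and $0<\varepsilon<1$. Put $A_{i\infty}=\Lim_jA_{ij}$ and $A_{\infty j}=\Lim_iA_{ij}$. We choose $N$ indices one after another. Each new index $n$ is required to satisfy
\[
|A_{n\infty}-A^+|<\varepsilon,\qquad|A_{\infty n}-A^-|<\varepsilon,
\]
and, for every index $n'$ already chosen,
\[
|A_{n'n}-A_{n'\infty}|<\varepsilon,\quad|A_{nn'}-A_{\infty n'}|<\varepsilon,\quad\delta_n<\varepsilon\delta_{n'},\quad\varrho_{n'}<\varepsilon\varrho_n.
\]
This is possible because each of these finitely many conditions holds on a set of the ultrafilter. Relabelling the chosen indices as $1,\dots,N$, we have
\begin{equation}\label{eq:triangle}
|A_{ij}-A^+|<2\varepsilon\quad\text{for }i<j,\qquad|A_{ij}-A^-|<2\varepsilon\quad\text{for }i>j.
\end{equation}

\subsubsection*{Testing on a two-sided system}
We apply Lemma \ref{lem:average} to the functions $F$ and $G$ of Theorem \ref{thm:system}, with
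\[
W(v)=\prod_{n=1}^N\phi(v_n/\delta_n),\qquad V(v)=\prod_{n=1}^N\psi(v_n/\varrho_n).
\]
Note that $\norm W_A=\norm V_A=1$. Let $k$ and $l$ belong to the spectra of $a_i$ and $b_j$ respectively. By \eqref{eq:spectra},
\[
W(sk)=\phi(s/\delta_i)\prod_{n<i}\phi(k_ns/\delta_n),\qquad V(tl)=\psi(t/\varrho_j)\prod_{n>j}\psi(l_nt/\varrho_n).
\]
In these products $\delta_i/\delta_n<\varepsilon$ and $\varrho_j/\varrho_n<\varepsilon$. Removing the factors one at a time with \eqref{eq:perturb}, and using \eqref{eq:apriori}, we get
\[
\esc{K(s,t),W(sk)V(tl)}=A_{ij}+O(\varepsilon),
\]
with a constant which depends on $N,B,\phi,\psi$ but not on $\varepsilon$. By \eqref{eq:triangle}, the function on the left hand side of \eqref{eq:average} is therefore
\[
(A^+-A^-)\,\Pi+A^-FG+\sum_{n=1}^N(A_{nn}-A^-)\,a_nb_n+O(\varepsilon).
\]
By \eqref{eq:apriori} and \eqref{eq:system}, the second and third terms are bounded by an absolute constant times $BN$. So is the right hand side of \eqref{eq:average}. Letting $\varepsilon\to0$, we obtain $|A^+-A^-|\norm\Pi_1\lesssim BN$, and \eqref{eq:system} turns this into
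\[
|A^+-A^-|\lesssim\frac B{\sqrt{\log N}}.
\]
Since $N$ can be taken arbitrarily large, $A^+=A^-$.\qed

\section{Application to the triangular Hilbert transform along curves}\label{curves}

The way in which the integral \eqref{intro:H} is regularised at $t=0$ will play no role, and we make a definition which reflects this.

\begin{defn}
Let $\gamma:\R\to\R$ be measurable. A distribution $K$ on $\R^2$ is a \emph{Hilbert kernel along $\gamma$} if
\[
\esc{K,\Phi}=\int_\R\Phi(t,\gamma(t))\frac{\dd t}t
\]
for every $\Phi\in C_c^\infty(\R^2)$ which vanishes near the line $\{0\}\times\R$.
\end{defn}

Whenever the principal value in \eqref{intro:H} defines a distribution, $H_\gamma=T_K$ for such a kernel. If $|\gamma(t)|\to\infty$ as $t\to0$, the integral in \eqref{intro:H} even converges absolutely for $f,g\in C_c^\infty$.

\begin{thm}\label{thm:curves}
Let $K$ be a Hilbert kernel along a measurable function $\gamma$, and suppose that $T_K$ is of type $(p,q,r)$ with $r\ge1$. Then
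\begin{equation}\label{eq:zero}
\lim_{\Lambda\to\infty}\ \limsup_{\delta\to0}\ \frac1\delta\,\big|\{|t|<\delta:\ |\gamma(t)|>\Lambda\}\big|=0,
\end{equation}
and for every $c\in\R$
\begin{equation}\label{eq:infinity}
\lim_{\varepsilon\to0}\ \limsup_{\delta\to\infty}\ \frac1\delta\,\big|\{|t|<\delta:\ 0<|\gamma(t)-c|<\varepsilon\}\big|=0.
\end{equation}
\end{thm}

\begin{proof}
Both limits exist by monotonicity. Suppose that one of them exceeds some $\kappa\in(0,1)$. Choose an odd function $\phi\in C_c^\infty(\R\setminus\{0\})$ which is non-negative on $(0,\infty)$ and equal to one on $[\kappa/4,1]$. Then $\phi(t/\delta)/t\ge0$, and every set $E\subset(-\delta,\delta)$ with $|E|>\kappa\delta$ satisfies
\begin{equation}\label{eq:density}
\int_E\phi(t/\delta)\frac{\dd t}t\ge\frac\kappa2.
\end{equation}
Choose also $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. The matrix in Theorem \ref{thm:main} is
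\[
A_{ij}=\int\phi(t/\delta_i)\,\psi\big(\gamma(t)/\varrho_j\big)\frac{\dd t}t.
\]

Assume first that \eqref{eq:zero} fails. We take $\varrho_j=j$, and $\delta_i<1/i$ such that the set $E_i=\{|t|<\delta_i:|\gamma(t)|>2i\}$ has measure larger than $\kappa\delta_i$. Let
\[
A_{ij}'=\int\phi(t/\delta_i)\,\big(1-\psi(\gamma(t)/j)\big)\frac{\dd t}t.
\]
Since $A_{ij}+A'_{ij}$ is constant, the matrix $A'$ also satisfies \eqref{eq:limits}. By dominated convergence, $A'_{ij}\to0$ as $j\to\infty$ for each $i$. On the other hand, \eqref{eq:density} gives $A'_{ij}\ge\kappa/2$ for $i\ge j$. This is a contradiction.

Assume now that \eqref{eq:infinity} fails. Translating $g$, we may take $c=0$. We choose $\varrho_j=1/j$, and $\delta_i>i$ such that $E_i=\{|t|<\delta_i:0<|\gamma(t)|<1/i\}$ has measure larger than $\kappa\delta_i$. This time we let
\[
A_{ij}'=\int_{\{\gamma\neq0\}}\phi(t/\delta_i)\,\psi\big(j\gamma(t)\big)\frac{\dd t}t.
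\]
The difference $A_{ij}-A'_{ij}$ is bounded and independent of $j$, so $A'$ satisfies \eqref{eq:limits}. Again $A'_{ij}\to0$ as $j\to\infty$, while $A'_{ij}\ge\kappa/2$ for $i\ge j$, which is impossible.
\end{proof}

\begin{cor}\label{cor:curves}
The triangular Hilbert transform along a measurable function $\gamma$ is not of type $(p,q,r)$ for any $r\ge1$ in each of the following cases:
\begin{enumerate}
\item $|\gamma(t)|\to\infty$ as $t$ tends to $0$ from at least one side;
\item $\gamma(t)\to c\in\R$ as $t\to+\infty$ or as $t\to-\infty$, and $\gamma\neq c$ almost everywhere.
\end{enumerate}
In particular, a non-constant rational function can give a bounded operator in this range only if it is finite at the origin and has a pole at infinity.
\end{cor}

\begin{proof}
In the first case the limit in \eqref{eq:zero} is at least one, and in the second the limit in \eqref{eq:infinity} is.
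\end{proof}

The corollary applies, for instance, to $1/t$, $t^2+t^{-2}$ and $\arctan t$.

\section{Application to negative powers and their truncations}\label{powers}

In this section $\beta<0$, and $\gamma(t)$ is either $|t|^\beta$ or $\sgn(t)|t|^\beta$. For $0\le\varepsilon<R\le\infty$ we write $H_\gamma^{\varepsilon,R}$ for the operator \eqref{intro:H} with the integration restricted to $\varepsilon<|t|<R$. The explicit form of the curve lets us avoid the averaging of Lemma \ref{lem:average}, and so reach all exponents.

\begin{thm}\label{thm:powers}
Let $0<p,q,r\le\infty$ satisfy $1/p+1/q=1/r$. Then $H_\gamma$ is not of type $(p,q,r)$. Moreover, there are $c,C>0$, depending only on $\beta$ and $r$, such that for $0<\varepsilon<R<\infty$ with $R/\varepsilon\ge C$,
\[
\norm{H_\gamma^{\varepsilon,R}}_{L^p\times L^q\to L^r}\ge c\sqrt{\log\log(R/\varepsilon)}.
\]
\end{thm}

We begin with the asymptotics of the symbol. Put $c_\gamma=\pi\ii$ if $\gamma$ is even, and $c_\gamma=\pi\ii(1+1/|\beta|)$ if $\gamma$ is odd.

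\begin{lem}\label{lem:symbol}
Let $\xi,\eta>0$, $\sigma=1/\xi$, $\tau=\eta^{-1/\beta}$ and $\Gamma\ge2$. Let $w:\R\to[0,1]$ have compact support in $\R\setminus\{0\}$ and variation at most $6$ on each half-line, and set
\[
I=\int e\big(\xi t+\eta\gamma(t)\big)\,w(t)\frac{\dd t}t.
\]
There is $\alpha>0$ such that the following holds, with $\alpha$ and the constants depending only on $\beta$.
\begin{enumerate}
\item If $\tau\ge\Gamma\sigma$, then $|I|\lesssim\Gamma^{-\alpha}$.
\item If $\sigma\ge\Gamma\tau$ and $w(t)=1$ for $\tau/\Gamma\le|t|\le\Gamma\sigma$, then $|I-c_\gamma|\lesssim\Gamma^{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda(T)=T/\sigma+(T/\tau)^\beta$. We claim that the part of $I$ over $T\le|t|\le2T$ is $O(\Lambda(T)^{-1/2})$. This is trivial if $\Lambda(T)\le1$. Otherwise, on each half-line the phase has the form $\varphi(t)=\pm t/\sigma\pm(t/\tau)^\beta$ with $t>0$, and $\varphi'$ is monotone. If $T/\sigma\ge2|\beta|(T/\tau)^\beta$, then $|\varphi'|\gtrsim\Lambda(T)/T$ on $[T,2T]$. If not, then $|\varphi''|\gtrsim\Lambda(T)/T^2$ there. In both cases the claim follows from \eqref{eq:vdC}.

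Suppose that $\tau\ge\Gamma\sigma$. The two terms of $\Lambda$ are equal at one point, where their common value is $(\tau/\sigma)^{|\beta|/(1+|\beta|)}$. Summing the claim over dyadic $T$, on both sides of this point, gives (1).

Suppose now that $\sigma\ge\Gamma\tau$. By the claim, the regions $|t|>\Gamma\sigma$ and $|t|<\tau/\Gamma$ contribute $O(\Gamma^{-1/2}+\Gamma^{\beta/2})$. On $\sqrt{\sigma\tau}<|t|<\Gamma\sigma$ we replace $e(\eta\gamma(t))$ by $1$, with an error $O(\Gamma^{\beta/2})$ in the integral. What remains is
\[
2\ii\int_{\sqrt{\tau/\sigma}}^{\Gamma}\sin(2\pi s)\frac{\dd s}s=\pi\ii+O(\Gamma^{-1/2}).
\]
On $\tau/\Gamma<|t|<\sqrt{\sigma\tau}$ we replace $e(\xi t)$ by $1$, with an error $O(\Gamma^{-1/2})$. What remains vanishes if $\gamma$ is even, and if $\gamma$ is odd it equals
\[
\frac{2\ii}{|\beta|}\int_{(\sigma/\tau)^{\beta/2}}^{\Gamma^{|\beta|}}\sin(2\pi s)\frac{\dd s}s=\frac{\pi\ii}{|\beta|}+O(\Gamma^{\beta/2}).
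\]
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Let $N=2^{M+1}-1$ and $\Gamma=\exp(C_1N^2)$, where $C_1$ is a large constant depending on $\beta$. Suppose that $H_\gamma^{\varepsilon,R}$ is of type $(p,q,r)$ with constant $B$, and that
\begin{equation}\label{eq:range}
0\le\varepsilon<\Gamma^{-4N-4},\qquad1<R\le\infty.
\end{equation}
We apply Lemma \ref{lem:transfer} to the functions $F$ and $G$ of Theorem \ref{thm:system}, with
\[
\lambda_n=\Gamma^{4n},\qquad\mu_n=\Gamma^{(4n+2)\beta}.
\]
The coefficient $c_{x,y}(\xi,\eta)$ is the integral $I$ of Lemma \ref{lem:symbol} for
\[
w(t)=\mathbf 1_{\{\varepsilon<|t|<R\}}\,\chi\Big(\frac{x+t}L\Big)\,\chi\Big(\frac{y+\gamma(t)}L\Big).
\]
Each factor has variation at most $2$ on each half-line. We take $L$ so large that $w(t)=1$ whenever $\Gamma^{-4N-4}\le|t|\le1$ and $|x|,|y|\le L$.

Let $k$ and $l$ lie in the spectra of $a_i$ and $b_j$, and put $\xi=k\cdot\lambda$ and $\eta=l\cdot\mu$. By \eqref{eq:spectra} and the bound on the degrees, $\xi/\lambda_i$ and $\eta/\mu_j$ belong to $[1/2,2]$ if $C_1$ is large. Thus $\sigma$ is comparable to $\Gamma^{-4i}$ and $\tau$ to $\Gamma^{-4j-2}$, with constants depending only on $\beta$. Part (1) of Lemma \ref{lem:symbol} applies if $i>j$, and part (2) if $i\le j$. Consequently
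\[
c_{x,y}(k\cdot\lambda,\,l\cdot\mu)=c_\gamma\,\mathbf 1_{\{i\le j\}}+O(\Gamma^{-\alpha}).
\]
In view of \eqref{eq:wiener}, and again for $C_1$ large, we obtain
\[
S_{x,y}=c_\gamma\Pi+c_\gamma\sum_na_nb_n+O(1)=c_\gamma\Pi+O(N),
\]
uniformly in $x$, $y$ and $\theta$. Lemma \ref{lem:transfer} and \eqref{eq:system} now yield
\begin{equation}\label{eq:final}
\sqrt{\log N}\lesssim B+1,
\end{equation}
with a constant depending only on $\beta$ and $r$.

If $\varepsilon=0$ and $R=\infty$, then \eqref{eq:range} holds for every $N$, so no finite $B$ is possible. For the truncations, the dilations $(x,y)\mapsto(\delta x,\delta^\beta y)$ show that the norm depends only on $R/\varepsilon$. Taking $R=2$, we can satisfy \eqref{eq:range} with $N$ comparable to $(\log(R/\varepsilon))^{1/3}$. Then \eqref{eq:final} gives the stated bound once $R/\varepsilon$ is large enough.
\end{proof}

\begin{rem}
By Lemma \ref{lem:upper}, no two-sided system can exceed the factor $\sqrt{\log N}$ in $L^2$. We do not claim a matching upper bound for the operators $H_\gamma^{\varepsilon,R}$ themselves. For general measurable curves, our proof of Theorem \ref{thm:curves} uses Minkowski's inequality and is limited to $r\ge1$.
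\end{rem}

\begin{thebibliography}{99}

\bibitem{BBLV} C.~Benea, F.~Bernicot, V.~Lie and M.~Vitturi, \emph{The non-resonant bilinear Hilbert--Carleson operator}, arXiv:2106.09697.

\bibitem{Ben} G.~Bennett, \emph{Schur multipliers}, Duke Math. J. \textbf{44} (1977), 603--639.

\bibitem{Ber} F.~Bernicot, \emph{Fiber-wise Calder\'on--Zygmund decomposition and application to a bi-dimensional paraproduct}, Illinois J. Math. \textbf{56} (2012); arXiv:1011.3614.

\bibitem{BD} F.~Bernicot and P.~Durcik, \emph{Boundedness of some multi-parameter fiber-wise multiplier operators}, arXiv:2007.02211.

\bibitem{Bo} J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{Ca} A.~P.~Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

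\bibitem{CDR} M.~Christ, P.~Durcik and J.~Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. \textbf{390} (2021); arXiv:2008.10140.

\bibitem{DT} C.~Demeter and C.~Thiele, \emph{On the two-dimensional bilinear Hilbert transform}, Amer. J. Math. \textbf{132} (2010), 201--256.

\bibitem{GL} A.~Gaitan and V.~Lie, \emph{Non-zero to zero curvature transition: Operators along hybrid curves with no quadratic (quasi-)resonances}, arXiv:2402.03451.

\bibitem{GK} L.~Grafakos and N.~J.~Kalton, \emph{The Marcinkiewicz multiplier condition for bilinear operators}, Studia Math. \textbf{146} (2001), 115--156.

\bibitem{HL} M.~Hsu and F.~Y.-H.~Lin, \emph{Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications}, arXiv:2410.15791.

\bibitem{K} V.~Kova\v c, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

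\bibitem{KS} V.~Kova\v c and K.~A.~\v Skreb, \emph{One modification of the martingale transform and its applications to paraproducts and stochastic integrals}, J. Math. Anal. Appl. \textbf{426} (2015); arXiv:1307.6403.

\bibitem{Lie} V.~Lie, \emph{On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves}, Amer. J. Math. \textbf{137} (2015); arXiv:1110.3517.

\bibitem{OAI} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{PP} E.~Pardoux and P.~Protter, \emph{A two-sided stochastic integral and its calculus}, Probab. Theory Related Fields \textbf{76} (1987), 15--49.

\bibitem{S} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
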